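\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\Lap{{\mathcal L}}
\def\ee{{\mathcal E}}
\def\oo{{\mathcal O}}
\def\mm{{\mathcal M}}
\def\tree{{\mathbf{T}}}
\def\ffi{\varphi}
\def\eps{\varepsilon}
\newcommand{\norm}[1]{{\left\|{#1}\right\|}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoreml}{Theorem}
\renewcommand{\thetheoreml}{\Alph{theoreml}}
\newtheorem{corl}[theoreml]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Schr\"odinger equation on graphs of bounded degree]
{Uniqueness for the Schr\"odinger equation on arbitrary graphs of bounded degree}
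\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on every graph of bounded degree, finitely supported eigenfunctions are the only obstruction to a dynamical uncertainty principle for the free Schr\"odinger equation. A solution that is finitely supported at two distinct times is a finite sum of such eigenfunctions. A quantitative form of this statement gives an Amrein--Berthier inequality and a theorem of Hardy type on all these graphs. The proof is arithmetic, and the result is false for real edge weights. The decay that suffices on lattices and homogeneous trees does not suffice in general. We show that a triple exponential decay is enough for every pair of times, that a double exponential decay is enough for almost every pair, and that a double exponential is needed even on Cayley graphs. For non-negative data, the sharp rate of the tree is valid on every graph of bounded degree.
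\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine on which graphs a solution of the Schr\"odinger equation is prevented from being sharply localized at two different times.

The model for such statements is Hardy's uncertainty principle \cite{Ha}. In dynamical form, it says that a solution of $i\partial_tu=\Delta u$ on the real line vanishes identically when
$$
|u(x,0)|\le Ce^{-x^2/\beta^2},\qquad |u(x,T)|\le Ce^{-x^2/\alpha^2},\qquad \alpha\beta<4T.
$$
Escauriaza, Kenig, Ponce and Vega \cite{EKPV} extended this to equations with a potential. The survey \cite{FBM} describes the work that followed, and \cite{FSWZZ,MSZ} contain recent results in curved geometries. A second family of uncertainty principles measures localization by supports. The theorems of Benedicks \cite{Be}, Amrein and Berthier \cite{AB} and Nazarov \cite{Na} give the inequality
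\begin{equation}\label{eq:AB}
\norm{u(0)}_{L^2(\R)}\le C(S,T)\bigl(\norm{u(0)}_{L^2(\R\setminus S)}+\norm{u(T)}_{L^2(\R\setminus S)}\bigr)
\end{equation}
for every set $S$ of finite measure, {\it see} \cite{WWZ}.

In the discrete setting, the first results were obtained on $\Z$ and $\Z^d$ by Jaming, Lyubarskii, Malinnikova and Perfekt \cite{JLMP} and by Fern\'andez-Bertolin and Vega \cite{FBV}. They were extended to Jacobi and band matrices \cite{ART,LM} and to finite graphs with rays attached \cite{AR}. Fern\'andez-Bertolin and Jaming \cite{FBJ} then treated the homogeneous tree $\tree_q$ of degree $q+1$. They proved that a solution with a bounded potential is zero if, for some $\mu>1$,
\begin{equation}\label{eq:tree}
\sum_x e^{2\mu|x|\log(|x|+1)}\bigl(|u(x,0)|^2+|u(x,T)|^2\bigr)<+\infty.
\end{equation}
As the exponent is the same as on $\Z$, they asked whether the result holds on any infinite graph, or at least on large classes of graphs. They also found two obstructions. First, some graphs, such as the Diestel--Leader graphs \cite{BW}, carry finitely supported eigenfunctions, and these do not spread at all. Second, on trees of unbounded degree, eigenfunctions may decay as fast as one wishes.

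All the proofs just mentioned rest on the geometry of the graph, through a Fourier transform, a recursion that can be solved from infinity, or a Carleman weight. On a general graph none of these is available, since waves that leave a finite set along different paths may cancel. We will show that, for the free equation, there is nevertheless no third obstruction.

\smallskip

Let $G$ be an infinite connected graph in which every vertex has degree at most $q+1$, where $q\ge2$. We fix a root $o$, write $|x|$ for the distance from $x$ to $o$, and set $B_R=\{x:|x|\le R\}$. We consider solutions $u\in C^1(\R,\ell^2(G))$ of
\begin{equation}\label{sch}
i\partial_tu=Hu,\qquad H=\Lap+V,\qquad \Lap u(x)=u(x)-\frac1{\deg x}\sum_{y\sim x}u(y),
\end{equation}
and write $u_0=u(\cdot,0)$. The potential $V$ does not depend on time. We say that $V$ is \emph{algebraic} if it takes finitely many values and these are algebraic numbers. Nothing is assumed about the way the values are arranged. The main example is $V=0$. Another one is any configuration of a Bernoulli potential with rational values.

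Let $\ee$ be the space of finitely supported functions $f$ such that $\chi(H)f=0$ for some non-zero polynomial $\chi$. Then $\ee=\{0\}$ exactly when $H$ has no finitely supported eigenfunction. When $V$ is real, $\ee$ is the linear span of the finitely supported eigenfunctions.

\begin{theoreml}\label{thA}
Let $V$ be algebraic. If a solution of \eqref{sch} is finitely supported at two distinct times, then $u_0\in\ee$.
\end{theoreml}

Our main result is a quantitative form of this statement, which is the analogue of \eqref{eq:AB}. For a finite set $S$ of vertices, let $\partial S$ be the set of those vertices of $S$ that have a neighbor outside $S$.

\begin{theoreml}\label{thB}
Let $V$ be algebraic and $T\ne0$. There is a constant $C$, depending only on $q$, $T$ and the set of values of $V$, such that for every non-empty finite set $S$ and every solution of \eqref{sch},
$$
\dist(u_0,\ee)\le\exp\bigl(C^{|\partial S|}|S|^2\bigr)\Bigl(\norm{u(0)}_{\ell^2(G\setminus S)}+\norm{u(T)}_{\ell^2(G\setminus S)}\Bigr).
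$$
\end{theoreml}

The constant is thus the same for all graphs with a given bound on the degree. The power $|S|^2$ is optimal (Proposition \ref{prop:square}). Applying Theorem \ref{thB} to balls, we obtain an uncertainty principle of Hardy type.

\begin{corl}\label{corC}
Let $V$ be algebraic and $T\neq0$. There is a $\gamma>0$ such that, if a solution of \eqref{sch} satisfies
\begin{equation}\label{eq:triple}
\sum_{x\in G}\exp\bigl(e^{\gamma q^{|x|}}\bigr)\bigl(|u(x,0)|^2+|u(x,T)|^2\bigr)<+\infty,
\end{equation}
then $u_0$ belongs to the closure of $\ee$. In particular, \eqref{eq:triple} forces $u\equiv0$ if and only if $H$ has no finitely supported eigenfunction.

If $|B_R|=O(R)$, the same holds with the Gaussian weight $e^{\gamma|x|^2}$.
\end{corl}

Condition \eqref{eq:triple} is far stronger than \eqref{eq:tree}. The next theorem shows that one exponential can be removed for almost every $T$, and that a second one cannot.

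\begin{theoreml}\label{thD}\

{\rm(i)} Let $V$ be algebraic and assume that $H$ has no finitely supported eigenfunction. Then, for almost every $T$, every solution of \eqref{sch} such that
\begin{equation}\label{eq:double}
\sum_{x\in G}\exp\bigl(q^{\mu|x|}\bigr)\bigl(|u(x,0)|^2+|u(x,T)|^2\bigr)<+\infty
\end{equation}
for some $\mu>2$ is zero.

{\rm(ii)} For every $q\ge2$, there is a graph $G$ on which $\Lap$ has no finitely supported eigenfunction, while the free equation has a non-zero solution that satisfies \eqref{eq:double} for all $T$ and all $\mu<1$.
\end{theoreml}

Double exponential decay also occurs on a Cayley graph of a solvable group. The rate \eqref{eq:tree} therefore does not extend to all graphs, even after the two obstructions of \cite{FBJ} are excluded. This failure comes from cancellation, and our last theorem describes what remains of the sharp rate. Positive eigenfunctions play in it the role that the kernel of the Helgason--Fourier transform plays on the tree.

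\begin{theoreml}\label{thE}
Let $V$ be any bounded real potential, $T\neq0$ and $\mu>1$. There is an $E_0\in\R$ such that, if a solution of \eqref{sch} satisfies \eqref{eq:tree}, then
$$
\sum_{x\in G}u_0(x)\ffi(x)\deg x=0
$$
for every positive function $\ffi$ with $H\ffi=E\ffi$, $E\le E_0$. In particular, if $u_0\ge0$ then $u\equiv0$. On every graph $G$, this fails for $\mu<1$.
\end{theoreml}

Let us indicate why Theorems \ref{thA} and \ref{thB} hold. After multiplying $H$ by an integer, we get a matrix $A$ whose entries are algebraic integers. If the vectors $A^k\delta_s$, with $k\le2n$ and $s$ in a fixed finite set, are linearly independent, then the volume they span cannot be smaller than $e^{-Cn^2}$. A relation $e^{-iTH}f=g$ between finitely supported functions gives, by truncation of the exponential series, a combination of these vectors of size $e^{-n\log n+O(n)}$. Applying powers of $A$ gives $n$ such combinations, hence a volume of order $e^{-n^2\log n}$, which is too small. The arithmetic is essential: Theorem \ref{thA} is false for Laplacians with real edge weights in $[1/2,3/2]$ (Proposition \ref{prop:weights}).

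Comparing an arithmetic lower bound and an analytic upper bound for a determinant is a classical method. It is the basis of P\'olya's rationality criterion \cite{Po} and is related to the holonomy bounds of Calegari, Dimitrov and Tang \cite{CDT}. Its use to control small singular values of integer matrices is familiar from L\"uck's approximation theorem \cite{Lu}. We also borrow Siegel's lemma and a Wronskian zero estimate from transcendence theory. To our knowledge, these tools have not been applied to dynamical uncertainty principles before.

Some questions remain open. We do not know whether the exceptional times in Theorem \ref{thD} really occur, that is, whether the third exponential in \eqref{eq:triple} is needed. Nor do we know where in $[1,2]$ the critical exponent of \eqref{eq:double} lies. Finally, unlike the Carleman estimates of \cite{FBJ,FBV,JLMP}, our methods do not cover time-dependent potentials.

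\medskip

Section \ref{sec:prelim} collects notation and elementary tools. Theorem \ref{thA} is proved in Section \ref{sec:support}, and Theorem \ref{thB} and its corollary in Section \ref{sec:decay}. Section \ref{sec:ae} contains the first part of Theorem \ref{thD}, and Section \ref{sec:positive} contains Theorem \ref{thE}. The examples, including the second part of Theorem \ref{thD}, are in Section \ref{sec:examples}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Graphs}

We write $\norm{\cdot}$ for the norm of $\ell^2(G)$ and for operator norms, $\delta_x$ for the indicator function of a vertex, and $\C^S$ for the space of functions supported in $S$. When $V$ is real, $H$ is self-adjoint for the equivalent scalar product
$$
\langle f,g\rangle=\sum_xf(x)\overline{g(x)}\deg x.
$$
If $f\in\ee$, the functions $H^kf$ span a finite dimensional invariant space of finitely supported functions. This justifies the descriptions of $\ee$ given in the introduction.

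Until the end of Section \ref{sec:ae}, $V$ is algebraic. Let $\K\subset\C$ be the number field generated by its values, $d$ the degree of $\K$ and $\oo$ its ring of integers. We choose an integer $\kappa\ge1$ such that the entries of
$$
A=\kappa H
$$
belong to $\oo$. The \emph{conjugates} of a number, polynomial or matrix over $\K$ are its images under the $d$ embeddings of $\K$ in $\C$, the identity included. We choose $M\ge2$ such that, in every conjugate of $A$, the moduli of the entries of each row and of each column have sum at most $M$. By Schur's test, all conjugates of $A$ have norm at most $M$. Both $\kappa$ and $M$ can be chosen in terms of $q$ and the set of values of $V$. With $\tau=-iT/\kappa$, solutions of \eqref{sch} satisfy
$$
u(T)=e^{\tau A}u_0.
$$
Unless stated otherwise, $C$ denotes a constant that depends only on $q$, $T$ and the set of values of $V$, and may change from line to line.

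\subsection{Matrices of algebraic integers}

The product of the conjugates of a non-zero $\alpha\in\oo$ is a non-zero integer. Hence, if they all have modulus at most $b$, we have Liouville's inequality
\begin{equation}\label{eq:liouville}
|\alpha|\ge b^{-(d-1)}.
\end{equation}
For vectors in a Hilbert space, $\vol(v_1,\ldots,v_\ell)$ is the square root of their Gram determinant. It is at most $\prod\norm{v_j}$, and it does not increase under orthogonal projection.

\begin{lemma}\label{lem:sing}
Let $\Phi$ be a finite matrix of rank $\rho$ with entries in $\oo$. Assume that its conjugates have norm at most $b$, where $b\ge1$. Then
$$
\norm{\Phi v}\ge b^{-d\rho}\dist(v,\ker\Phi)
$$
for every complex vector $v$. If $\Phi$ is injective, then also
$$
\vol(\Phi v_1,\ldots,\Phi v_\ell)\ge b^{-d\rho}\vol(v_1,\ldots,v_\ell).
$$
\end{lemma}

\begin{proof}
Let $\alpha$ be a non-zero minor of order $\rho$. Its conjugates have modulus at most $b^\rho$, and $|\alpha|$ is at most the product of the non-zero singular values of $\Phi$. By \eqref{eq:liouville}, this product is at least $b^{-(d-1)\rho}$. Each factor is at most $b$, so the product of any subfamily of the non-zero singular values is at least $b^{-d\rho}$. Both claims follow.
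\end{proof}

We will also use Siegel's lemma \cite[Chapter I]{La}. Consider $e$ homogeneous linear equations in $m>e$ unknowns, with coefficients in $\oo$ whose conjugates have modulus at most $b$, $b\geq1$. Then there is a non-zero solution in $\oo^m$ such that all conjugates of its coordinates have modulus at most
\begin{equation}\label{eq:siegel}
C_\K\,(C_\K mb)^{e/(m-e)},
\end{equation}
where $C_\K$ depends only on $\K$.

\subsection{Polynomials and entire functions}

For $p\in\C[\lambda]$, let $|p|$ be the sum of the moduli of the coefficients, so that $|p_1p_2|\le|p_1||p_2|$. For a finite family $p=(p_i)$ of polynomials, we set $|p|=\max|p_i|$ and $\deg p=\max\deg p_i$. Volumes of polynomials are those of their coefficient vectors. The next lemma is a form of Szeg\H o's inequality for Toeplitz determinants.

\begin{lemma}\label{lem:szego}
If $p\in\C[\lambda]$ has degree at most $n$, then
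$$
\vol(p,\lambda p,\ldots,\lambda^np)\ge\bigl(2^{-n}|p|\bigr)^{n+1}.
$$
\end{lemma}

\begin{proof}
By Parseval's identity, the Gram matrix depends only on the modulus of $p$ on the unit circle. Write $p=a\prod(\lambda-\alpha_j)$ and replace each factor with $|\alpha_j|>1$ by $\bar\alpha_j\lambda-1$. This does not change the volume. The new leading coefficient has modulus $a'=|a|\prod\max(1,|\alpha_j|)\ge2^{-n}|p|$. The new coefficient vectors have a triangular minor of modulus $(a')^{n+1}$.
\end{proof}

The following lemma expresses quantitatively that the exponential is not a rational function.

\begin{lemma}\label{lem:exp}
Let $p,\tilde p$ be polynomials of degree at most $h$, $h\ge1$. If the Taylor coefficients of order at most $2h+1$ of $e^{\tau\lambda}p-\tilde p$ at $0$ have modulus at most $\eta$, then $|p|\le C^hh^{2h}\eta$.
\end{lemma}

\begin{proof}
Let $D=d/d\lambda$. The polynomial
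$$
Q=(\tau+D)^{h+1}p=e^{-\tau\lambda}D^{h+1}(e^{\tau\lambda}p-\tilde p)
$$
has degree at most $h$. Its second expression shows that
$$
|Q|\le e^{|\tau|}(h+1)(2h+1)^{h+1}\eta.
$$
It remains to note that $|D^jQ|\le h^j|Q|$ and
\[
p=\sum_{j=0}^h(-1)^j\binom{h+j}{j}\tau^{-h-1-j}D^jQ.\qedhere
\]
\end{proof}

Finally, we recall Cartan's estimate \cite[Lecture 11]{Le}. There is an absolute constant $c_0$ such that, if $F$ is entire, $F(0)=1$, $\rho>0$ and $0<\eta<1$, then
\begin{equation}\label{eq:cartan}
\log|F(z)|\ge-c_0\log(2/\eta)\max_{|\zeta|=2e\rho}\log|F(\zeta)|
\end{equation}
for all $|z|\le\rho$ outside a union of discs whose radii have sum at most $\eta\rho$.

\section{Solutions with finite support at two times}\label{sec:support}

For a finite set $I$ of vertices and a family $p=(p_i)_{i\in I}$ of polynomials, or of entire functions, we write
$$
\Phi p=\sum_{i\in I}p_i(A)\delta_i.
$$

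\begin{definition}
The set $I$ is \emph{$n$-free} if the vectors $A^k\delta_i$, $i\in I$, $0\le k\le n$, are linearly independent. The empty set is $n$-free for every $n$.
\end{definition}

The following estimate is the key to Theorems \ref{thA} and \ref{thB}. Note that the polynomials have arbitrary complex coefficients and that the exponent is linear in $n$. A direct use of the first part of Lemma \ref{lem:sing} would give a quadratic exponent, which cannot compete with $1/n!$.

\begin{proposition}\label{prop:key}
Let $n\ge1$ and let $I$ be a $2n$-free set with $r\ge1$ elements. Then, for every $p\in\C[\lambda]^I$ of degree at most $n$,
$$
|p|\le M^{8drn}\norm{\Phi p}.
$$
\end{proposition}

\begin{proof}
Restrict $\Phi$ to families of degree at most $2n$. It is then given by a finite injective matrix with entries in $\oo$, of rank $r(2n+1)\le2r(n+1)$. Its conjugates have norm at most $1+M+\cdots+M^{2n}\le M^{3n}$.

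Let $v_j=\lambda^jp$ for $0\le j\le n$. Projecting on a component $i$ with $|p_i|=|p|$ and using Lemma \ref{lem:szego}, we get
$$
\vol(v_0,\ldots,v_n)\ge(2^{-n}|p|)^{n+1}.
$$
On the other hand $\Phi v_j=A^j\Phi p$, so that
$$
\vol(\Phi v_0,\ldots,\Phi v_n)\le(M^n\norm{\Phi p})^{n+1}.
$$
By Lemma \ref{lem:sing}, the first volume is at most $M^{6drn(n+1)}$ times the second. Taking roots gives $|p|\le2^nM^{6drn+n}\norm{\Phi p}$.
\end{proof}

We can now prove Theorem \ref{thA} in a more general form.

\begin{theorem}\label{th:entire}
Let $V$ be algebraic and let $F$ be an entire function that is not a polynomial. If $f$ and $F(H)f$ are both finitely supported, then $f\in\ee$.
\end{theorem}

\begin{proof}
Let $S$ be a finite set that contains the supports of $f$ and $g=F(H)f$. Let $I$ be maximal among the subsets of $S$ that are $n$-free for every $n$. For each $s\in S\setminus I$, there is then a non-zero polynomial $\chi_s$ such that $\chi_s(A)\delta_s\in\Phi(\C[\lambda]^I)$. If $\chi$ is the product of these polynomials, we have
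$$
\chi(A)f=\Phi p,\qquad\chi(A)g=\Phi\tilde p
$$
for some $p,\tilde p\in\C[\lambda]^I$. If $I$ is empty, then $\chi(A)f=0$ and we are done.

Otherwise, the family of entire functions $v(\lambda)=F(\lambda/\kappa)p(\lambda)-\tilde p(\lambda)$ satisfies $\Phi v=0$. Let $v^{[n]}$ be its Taylor polynomial of degree $n$. Since $v$ is entire and $A$ is bounded,
$$
\|\Phi v^{[n]}\|=\|\Phi(v-v^{[n]})\|=O(\eps^n)
$$
for every $\eps>0$. Proposition \ref{prop:key} gives $|v^{[n]}|\to0$. This sequence is non-decreasing, so $v=0$. As $F$ is not rational, it follows that $p=0$, that is, $\chi(A)f=0$.
\end{proof}

Theorem \ref{thA} is the case $F(\lambda)=e^{-iT\lambda}$, since $\ee$ is invariant under the evolution.

\begin{remark}
The choices $F(\lambda)=e^{-T\lambda}$ and $F(\lambda)=\cos(T\sqrt\lambda)$ give the same result for the heat equation and for the wave equation with zero initial velocity. Further, in this section and the next two, we only use that $H$ is a nearest-neighbor operator whose entries lie in a finite set of algebraic numbers. One may thus replace $\Lap$ by the adjacency operator or by the unnormalized Laplacian.
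\end{remark}

\section{Uniqueness from decay at two times}\label{sec:decay}

The previous proof gives no control on $\chi$. Indeed, the first relation between the vectors $A^k\delta_s$ may occur for an arbitrarily large $k$. We will therefore only remove the relations of moderate degree, and we need them to have moderate coefficients.

\begin{lemma}\label{lem:relation}
Let $I$ be a set with $r$ elements that is not $2n$-free, where $n\ge r$. Then there is a non-zero $Q\in\oo[\lambda]^I$ of degree at most $4n$ such that $\Phi Q=0$ and every conjugate $Q'$ of $Q$ satisfies $|Q'|\le C_0^{rn}$. The constant $C_0$ depends only on $\K$ and $M$.
\end{lemma}

\begin{proof}
The equation $\Phi Q=0$ is a linear system in $m=r(4n+1)$ unknowns. Its coefficients belong to $\oo$ and their conjugates have modulus at most $M^{4n}$. There is a non-zero solution of degree at most $2n$, and its products with $1,\lambda,\ldots,\lambda^{2n}$ are independent solutions. The rank $e$ of the system thus satisfies $m-e\ge2n+1$, whence $e/(m-e)\le2r$. We keep $e$ independent equations and apply \eqref{eq:siegel}. As $m\le5n^2$, the result follows.
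\end{proof}

From now on, $S$ is a non-empty finite set, $N=|S|$ and $w=|\partial S|$. Note that $w\ge1$, since $G$ is infinite and connected.

\begin{lemma}\label{lem:elim}
There is a constant $C_1$, depending only on $\K$ and $M$, with the following property. For every integer $L\ge2$, there exist a set $I\subset\partial S$, an integer $h$, and polynomials $\chi\ne0$ and $P_{is}$ ($i\in I$, $s\in S$) in $\oo[\lambda]$ such that
\begin{enumerate}
\item $NL^w\le h\le N(5L^2)^w$, and $I$ is $2Lh$-free;
\item $\chi(A)\delta_s=\sum_{i\in I}P_{is}(A)\delta_i$ for every $s\in S$;
\item every conjugate $p$ of one of the polynomials $\chi$, $P_{is}$ satisfies $\deg p\le h$ and $|p|\le C_1^{wh}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_1=\max(C_0,M+1)$. We first obtain (2) and (3) with $I=\partial S$ and $h=NL^w$. Let $S^\circ=S\setminus\partial S$ and $A^\circ=(A_{ts})_{t,s\in S^\circ}$. For $s\in S^\circ$,
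$$
A\delta_s-\sum_{t\in S^\circ}A_{ts}\delta_t=\sum_{i\in\partial S}A_{is}\delta_i.
$$
By Cramer's rule, (2) holds for $s\in S^\circ$ with
$$
\chi=\det(\lambda-A^\circ),\qquad P_{is}=\sum_{t\in S^\circ}A_{it}\,\mathrm{adj}(\lambda-A^\circ)_{ts}.
$$
Here $\chi=1$ if $S^\circ$ is empty. For $s\in\partial S$, we take $P_{ss}=\chi$ and $P_{is}=0$ for $i\ne s$. The norm $|\cdot|$ of a determinant is at most the product, over the columns, of the sums of the norms of the entries. All conjugates of these polynomials therefore have degree at most $N$ and norm at most $(M+1)^N$.

Suppose now that (2) and (3) hold but $I$ is not $2Lh$-free. Lemma \ref{lem:relation}, with $n=Lh\ge w$, gives a relation $Q$. Choose $j\in I$ with $Q_j\ne0$ and make the replacements
$$
I\to I\setminus\{j\},\qquad\chi\to Q_j\chi,\qquad P_{is}\to Q_jP_{is}-Q_iP_{js},\qquad h\to5Lh.
$$
Property (2) is preserved because $\Phi Q=0$. The new polynomials have degree at most $h+4Lh\le5Lh$, and their conjugates have norm at most
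$$
2C_1^{wh}C_0^{wLh}\le C_1^{5wLh}.
$$
Thus (3) is preserved too. Each step removes a vertex from $I$, so the process stops after at most $w$ steps, and then (1) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Let $f=\mathbf 1_Su_0$, $g=\mathbf 1_Su(T)$ and
$$
\eps=\norm{u_0-f}+\norm{u(T)-g},
$$
so that $\|e^{\tau A}f-g\|\le C\eps$. We apply Lemma \ref{lem:elim} with an integer $L\ge6$ to be chosen below. Until this choice is made, the constants do not depend on $L$. Set
$$
p_i=\sum_{s\in S}f(s)P_{is},\qquad\tilde p_i=\sum_{s\in S}g(s)P_{is}.
$$
Then $\chi(A)f=\Phi p$ and $\chi(A)g=\Phi\tilde p$. If $I$ is empty, then $f\in\ee$ and there is nothing more to prove. We assume that it is not.

\smallskip

Let us first show that $p$ is small. Set $n=Lh$, $m=n-h$ and
$$
v=\Pi p-\tilde p,\qquad\text{where}\quad\Pi(\lambda)=\sum_{k=0}^m\frac{(\tau\lambda)^k}{k!}.
$$
Then $\deg v\le n$ and
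$$
\Phi v=\chi(A)(e^{\tau A}f-g)+\bigl(\Pi(A)-e^{\tau A}\bigr)\Phi p.
$$
We have $\norm{\chi(A)}\le C^{wh}$, $\|\Pi(A)-e^{\tau A}\|\le C^m/m!$ and $\norm{\Phi p}\le wM^h|p|$. Since $I$ is $2n$-free, Proposition \ref{prop:key} gives
$$
|v|\le C^{wn}\Bigl(\eps+\frac{|p|}{m!}\Bigr).
$$
The Taylor coefficients of $v$ and of $e^{\tau\lambda}p-\tilde p$ agree up to order $m\ge2h+1$. By Lemma \ref{lem:exp}, there is thus a constant $C_2\ge1$, independent of $L$, such that
\begin{equation}\label{eq:absorb}
|p|\le h^{2h}C_2^{wLh}\Bigl(\eps+\frac{|p|}{m!}\Bigr).
\end{equation}
We now fix an integer $L\ge\max(6,2C_2^2)$. As $m!\ge(m/e)^m\ge h^{(L-1)h}$ and $h\ge L^w$,
$$
\frac{h^{2h}C_2^{wLh}}{m!}\le\left(\frac{C_2^L}{L^{L-3}}\right)^{wh}\le\left(\frac{C_2^2}{L}\right)^{wLh/2}\le\frac12.
$$
The last term of \eqref{eq:absorb} can therefore be absorbed, and
\begin{equation}\label{eq:psmall}
|p|\le2h^{2h}C_2^{wLh}\eps.
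\end{equation}

\smallskip

It remains to go back from $p$ to $f$. Let $P$ be the linear map that sends $f\in\C^S$ to the list of the coefficients of $p$. Its matrix has entries in $\oo$ and rank at most $N$. Its conjugates have norm at most $NwC_1^{wh}\le C^{wh}$, since $N\le h$. Moreover, $\chi(A)$ vanishes on $\ker P$, so that $\ker P\subset\ee$. Lemma \ref{lem:sing} and \eqref{eq:psmall} then give
$$
\dist(f,\ee)\le C^{wNh}|p|\le\exp(CwNh+2h\log h)\,\eps.
$$
Finally, $h\le N(5L^2)^w$ and $\log h\le CwN$, so the exponent is at most $C^wN^2$. As $\norm{u_0-f}\le\eps$, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
We take $S=B_R$, for which $|\partial S|\le|S|\le3q^R$. The factor in Theorem \ref{thB} is then at most $\exp(e^{Cq^R})$. By \eqref{eq:triple}, the norms of $u(0)$ and $u(T)$ outside $B_R$ are $O\bigl(\exp(-\frac12e^{\gamma q^R})\bigr)$. For $\gamma>C$, letting $R\to\infty$ gives $\dist(u_0,\ee)=0$. Conversely, a finitely supported eigenfunction gives a non-zero solution that satisfies \eqref{eq:triple}.

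If $|B_R|\le KR$ for all $R\ge1$, then infinitely many spheres have at most $K$ elements. For these radii the factor is at most $\exp(C^KK^2R^2)$, and any $\gamma>2C^KK^2$ will do.
\end{proof}

\section{Uniqueness for almost every time}\label{sec:ae}

In this section we assume that $\ee=\{0\}$. For a finite set $S$ with $N$ elements, the part of a solution that has left $S$ is described by the matrix
$$
U(z)=\bigl((e^{zA}\delta_s)(x)\bigr)_{x\notin S,\ s\in S},
$$
whose entries are entire functions. We first bound the order to which it can degenerate at $z=0$.

\begin{lemma}\label{lem:order}
Some minor of order $N$ of $U(z)$ vanishes at $z=0$ to order at most $N^2$.
\end{lemma}

\begin{proof}
We work over the principal ideal domain $\C[[z]]$. The module spanned by the rows of $U$ is spanned by finitely many of them, so we may use the Smith normal form. It provides a basis $f_1(z),\ldots,f_N(z)$ of $\C[[z]]^S$ and exponents $k_j\in\{0,1,\ldots,\infty\}$ such that $U(z)f_j(z)$ is divisible by $z^{k_j}$ and $k=\sum k_j$ is the least order of vanishing of a minor of order $N$. Here $z^\infty=0$. Thus there are $g_j(z)\in\C[[z]]^S$ with
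\begin{equation}\label{eq:formal}
e^{zA}f_j(z)-g_j(z)\equiv0\pmod{z^{k_j}}.
\end{equation}
The coefficients of these formal series belong to the space $\mm$ spanned by the vectors $A^\ell\delta_s$, $s\in S$, $\ell\ge0$.

With $\lambda$ acting as $A$, the space $\mm$ is a finitely generated $\C[\lambda]$-module. It has no torsion since $\ee=\{0\}$, and is therefore isomorphic to some $\C[\lambda]^r$. We compose this isomorphism with $(p_i)\mapsto\sum_i\lambda^{i\ell}p_i$ for a large integer $\ell$. This gives a $\C[\lambda]$-linear map $\iota:\mm\to\C[\lambda]$ that is injective on $\C^S$. The polynomials $y_s=\iota\delta_s$ are then linearly independent.

Let $W(z,\lambda)$ be the Wronskian, with respect to $\lambda$, of the $2N$ functions $y_s$ and $e^{z\lambda}y_s$. For $z\ne0$ these functions are linearly independent, so that
$$
W(z,\lambda)=e^{Nz\lambda}Q(z,\lambda)
$$
with a non-zero polynomial $Q$. Replacing the last $N$ functions by $e^{z\lambda}\iota f_j(z)-\iota g_j(z)$ multiplies $W$ by a unit of $\C[[z]]$. By \eqref{eq:formal}, $Q$ is divisible by $z^k$.

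It remains to check that $Q$ has degree at most $N^2$ in $z$. Fix $\lambda_0$ and expand the $y_s$ in powers of $\xi=\lambda-\lambda_0$. Then $Q(z,\lambda_0)$ is a linear combination of Wronskians at $\xi=0$ of families
$$
\xi^{a_1},\ldots,\xi^{a_N},\ e^{z\xi}\xi^{b_1},\ldots,e^{z\xi}\xi^{b_N},
$$
in which the $a_j$ are distinct and the $b_j$ are distinct. The derivative of order $\ell$ at $0$ of $\xi^a$, or of $e^{z\xi}\xi^a$, is a constant multiple of $z^{\ell-a}$. Each such Wronskian is thus zero or a monomial in $z$ of degree
\[
N(2N-1)-\sum a_j-\sum b_j\le N(2N-1)-N(N-1)=N^2.\q\]
Hence $k\le N^2$.
\end{proof}

\begin{theorem}\label{th:ae}
Let $V$ be algebraic and $\ee=\{0\}$. For almost every $T$, there is an $R_0$ such that, for $R\ge R_0$, every solution of \eqref{sch} satisfies
$$
\norm{u_0}\le\exp\bigl(C|B_R|^2\log^2|B_R|\bigr)\Bigl(\norm{u(0)}_{\ell^2(G\setminus B_R)}+\norm{u(T)}_{\ell^2(G\setminus B_R)}\Bigr).
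$$
\end{theorem}

\begin{proof}
We fix an integer $\rho\ge1$ and consider times $0<|T|\le\rho$. In this proof the constants depend on $\rho$ rather than on $T$. Let $S=B_R$ with $R\ge1$, and let $\Delta(z)=az^k+\cdots$, with $a\neq0$ and $k\le N^2$, be the minor given by Lemma \ref{lem:order}.

We have $|\Delta(z)|\le e^{NM|z|}$, and the same bound holds for the minor built from any conjugate of $A$. By Leibniz' rule, $k!\,a=\Delta^{(k)}(0)$ belongs to $\oo$. By Cauchy's inequality, its conjugates have modulus at most $k!\,e^{NM}$. Therefore \eqref{eq:liouville} gives
$$
|a|\ge\exp(-CN^2\log N).
$$
We apply \eqref{eq:cartan} to $F(z)=\Delta(z)/(az^k)$ with $\eta=N^{-2}$, and we also discard the disc $|z|\le N^{-2}$. It follows that
\begin{equation}\label{eq:minor}
|\Delta(\tau)|\ge\exp(-CN^2\log^2N)
\end{equation}
for all $T$ outside a set of measure at most $CN^{-2}\le CR^{-2}$. By the Borel--Cantelli lemma, almost every $T$ satisfies \eqref{eq:minor} for all large $R$.

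For such $T$ and $R$, since $\norm{U(\tau)}\le e^{M\rho}$, the least singular value of $U(\tau)$ is at least $e^{-NM\rho}|\Delta(\tau)|$. To conclude, note that $f=\mathbf 1_Su_0$ satisfies
\[
\norm{U(\tau)f}\le\norm{u(T)}_{\ell^2(G\setminus S)}+e^{M\rho}\norm{u_0}_{\ell^2(G\setminus S)}.\qedhere
\]
\end{proof}

Since $|B_R|\le3q^R$, the first part of Theorem \ref{thD} follows by letting $R\to\infty$.

\section{Positive eigenfunctions and the rate of the tree}\label{sec:positive}

In this section $V$ is an arbitrary bounded real potential. We set
$$
c=1+\norm V_\infty,\qquad P=c-H,\qquad M=1+2\norm V_\infty.
$$
The matrix $P$ has non-negative entries, $P_{xy}\ge1/(q+1)$ when $x\sim y$, and its row sums are at most $M$. The constants $C$ may now depend on the solution and on $\mu$.

We first show that decay at two times makes $P^nu_0$ very small near the sphere of radius $n$ and beyond it.

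\begin{lemma}\label{lem:front}
Assume that a solution of \eqref{sch} satisfies \eqref{eq:tree} with $\mu>1$, and let $\theta=\frac{\mu-1}{3(\mu+1)}$. Then, for $n$ large,
$$
|P^nu_0(x)|\le C^nn^{-\theta n}\qquad\text{whenever }|x|\ge(1-\theta)n.
$$
\end{lemma}

\begin{proof}
The function $y(t)=e^{ict}u(x,t)=(e^{itP}u_0)(x)$ is entire, and $|y(t)|\le Ce^{M|t|}$. Let $\ell=\lceil2n/3\rceil$. For $k<\ell$, set $a=(1-\theta)n-k>0$. If $t\in\{0,T\}$, the quantity $|y^{(k)}(t)|=|P^ku(x,t)|$ involves only values of $u(\cdot,t)$ at distance at least $a$ from the root. Using $a^{-a}\le e^nn^{-a}$ and $1/k!\le e^nn^{-k}$, we get
\begin{equation}\label{eq:jets}
\frac{|y^{(k)}(t)|}{k!}\le C\frac{M^ka^{-\mu a}}{k!}\le C^nn^{-\mu a-k}\le C^nn^{-(1+\theta)n}.
\end{equation}
The last step holds because $\mu a+k\ge\mu(\frac13-\theta)n+\frac23n=(1+\theta)n$.

Denote by $[F]_s$ the Taylor polynomial of degree $\ell-1$ of $F$ at $s$. The Hermite interpolation polynomial of $y$ at $0$ and $T$ is
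$$
Y(t)=(t-T)^\ell\left[\frac{y(t)}{(t-T)^\ell}\right]_0+t^\ell\left[\frac{y(t)}{t^\ell}\right]_T.
$$
By \eqref{eq:jets}, $|Y(t)|\le C^nn^{-(1+\theta)n}$ for $|t|\le1$. On the same disc, the remainder
$$
y(t)-Y(t)=\frac1{2\pi i}\int_{|s|=n}\frac{t^\ell(t-T)^\ell}{s^\ell(s-T)^\ell}\,\frac{y(s)}{s-t}\,\mathrm{d}s
$$
has modulus at most $C^nn^{-2\ell}\le C^nn^{-(1+\theta)n}$. Cauchy's inequality now gives $|P^nu_0(x)|=|y^{(n)}(0)|\le n!\,C^nn^{-(1+\theta)n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thE}]
Let $\ffi>0$ satisfy $P\ffi=z\ffi$ with $z=c-E\ge1$, and normalize it by $\ffi(o)=1$. Then $\ffi(y)\le(q+1)z\ffi(x)$ when $y\sim x$, so that
$$
\ffi(x)\le\bigl((q+1)z\bigr)^{|x|}.
$$
As $u_0$ decays faster than any exponential, we may write
$$
z^n\langle u_0,\ffi\rangle=\sum_xP^nu_0(x)\ffi(x)\deg x,
$$
all sums being absolutely convergent. We split the right-hand side into three parts.

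--- For $|x|>2n$, we have $|P^nu_0(x)|\le CM^n(|x|/2)^{-|x|/2}$. This part tends to $0$ as $n\to\infty$.

--- The part $(1-\theta)n\le|x|\le2n$ also tends to $0$, by Lemma \ref{lem:front}.

--- The part $|x|<(1-\theta)n$ is $O\bigl(M^n(q+1)^{2n}z^{(1-\theta)n}\bigr)$.

Dividing by $z^n$, we obtain $\langle u_0,\ffi\rangle=0$ as soon as $z^\theta>M(q+1)^2$. This is the first assertion.

Next, positive solutions of $P\ffi=z\ffi$ exist for every $z>M$. Indeed, $g_y=\sum_{k\ge0}z^{-k-1}P^k\delta_y$ is positive and satisfies $Pg_y=zg_y-\delta_y\le zg_y$. As above, $g_y(x)/g_y(o)$ lies between $((q+1)z)^{-|x|}$ and $((q+1)z)^{|x|}$. Any pointwise limit of $g_y/g_y(o)$ along a sequence with $|y|\to\infty$ is a positive solution. Hence $u_0\ge0$ implies $u_0=0$.

Finally, for $u_0=\delta_o$, the exponential series gives $|u(x,T)|\le C^{|x|+1}/|x|!$. This solution satisfies \eqref{eq:tree} for every $\mu<1$.
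\end{proof}

\begin{remark}
Let $V=0$. On $\Z^d$ we may take $\ffi(x)=e^{\xi\cdot x}$ with $|\xi|$ large. On $\tree_q$ we may take $\ffi=q^{-sb}$, where $b$ is a Busemann function and $s$ is large. By analytic continuation, the Fourier or Helgason--Fourier transform of $u_0$ then vanishes. Theorem \ref{thE} thus contains the uniqueness under \eqref{eq:tree} for the free equation on these graphs, with no sign condition on $u_0$.
\end{remark}

\section{Some examples of infinite graphs}\label{sec:examples}

Throughout this section $V=0$. Each graph below has an involution, and we speak of even and odd functions with respect to it. These two subspaces are invariant under $\Lap$. We will repeatedly use the following rule: an eigenfunction that vanishes at a vertex and at all its neighbors but one also vanishes at the remaining neighbor.

We start with the second part of Theorem \ref{thD}. The idea is to add to a line some shortcuts that the solution does not see.

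\begin{proposition}
For every $q\ge2$, there is a connected graph of degree at most $q+1$ on which $\Lap$ has no finitely supported eigenfunction, together with a non-zero solution of $i\partial_tu=\Lap u$ such that
$$
\sum_x\exp\bigl(q^{\mu|x|}\bigr)|u(x,t)|^2<+\infty\qquad\text{for all }t\in\R\text{ and }\mu<1.
$$
\end{proposition}

\begin{proof}
Take the rooted tree in which every vertex has $q$ daughters. For $n=2,3,\ldots$ in turn, choose $\lfloor q^n/n^2\rfloor$ of the remaining vertices of depth $n$ and delete their descendants. This is possible because $\sum_{n\ge2}n^{-2}<1$. List the resulting leaves by non-decreasing depth as $a_0,a_1,a_{-1},a_2,a_{-2},\ldots$ If $a_k$ has depth $n\ge3$, then
\begin{equation}\label{eq:depth}
2|k|\ge\lfloor q^{n-1}/(n-1)^2\rfloor.
\end{equation}
For each $k\in\Z$, add a path $a_k\sim b_k\sim c_k$, attach an infinite ray to $a_k$, and attach another one to $b_k$. Finally, add two copies $(x_k^+)$ and $(x_k^-)$ of the line $\Z$, and join $c_k$ to both $x_k^+$ and $x_k^-$. The leaves and the new vertices now have degree at most $3$. The involution exchanges $x_k^+$ and $x_k^-$.

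Let $\ffi$ be a finitely supported eigenfunction. By the rule above, it vanishes on the rays, at every $a_k$ and $b_k$, and then at every $c_k$. If it were not zero on the tree, a deepest vertex of its support there would have a daughter, and the rule would fail at this daughter. So $\ffi$ is supported on the two lines, and the rule shows that $\ffi=0$.

Now let $u_0=\delta_{x_0^+}-\delta_{x_0^-}$. The solution is odd, so it is supported on the two lines, and $y(k,t)=u(x_k^+,t)$ solves
$$
i\partial_ty(k,t)=y(k,t)-\tfrac13\bigl(y(k-1,t)+y(k+1,t)\bigr).
$$
It follows that $|y(k,t)|\le C_te^{-|k|}$. Since $|x_k^\pm|\le n+3$ when $a_k$ has depth $n$, \eqref{eq:depth} shows that $q^{\mu|x_k^\pm|}=o(|k|)$ for $\mu<1$.
\end{proof}

\begin{remark}
The same phenomenon occurs on a Cayley graph. Let $\Gamma=\langle a,b\mid bab^{-1}=a^2\rangle$ be the Baumslag--Solitar group, and equip $\Gamma\times\Z/2\Z$ with the six generators $(a^{\pm1},0)$, $(b^{\pm1},0)$, $(b^{\pm1},1)$. The adjacency operator acts on odd functions as $a+a^{-1}$, and on even functions as $a+a^{-1}+2(b+b^{-1})$. Neither operator has a finitely supported eigenfunction. For the second one, take $\gamma$ in the support with maximal exponent sum in $b$, and write the equation at $\gamma b$.

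The odd solution that starts from the identity is supported on the powers of $a$, where it is $O(e^{-|k|})$ at $a^k$. The binary expansion of $k$ shows that $a^k$ has length at most $3\log_2|k|+1$. Hence $|u(x,t)|\le C_t\exp(-c\,2^{|x|/3})$ for some $c>0$.
\end{remark}

We next show that the dependence on $|S|$ in Theorem \ref{thB} is the right one.

\begin{proposition}\label{prop:square}
Let $T\ne0$. For every large $n$, there are a graph of degree at most $3$, a set $S$ with $|S|=8n$ and $|\partial S|=2$, and a solution of $i\partial_tu=\Lap u$ such that
$$
u_0\in\C^S,\qquad\dist(u_0,\ee)\ge1,\qquad\norm{u(T)}_{\ell^2(G\setminus S)}\le C^n2^{-n^2}.
$$
\end{proposition}

\begin{proof}
Take a ray $v_1\sim v_2\sim\cdots$ and attach a pendant vertex $y_j$ to $v_j$ for $2n<j\le3n$. The graph $G$ consists of two copies of this tree, labeled $\pm$, with the additional edges $v_j^\pm\sim v_{j+1}^\mp$ for $j=2,4,\ldots,2n-2$. Let $S$ be the set of all vertices with index $j\le3n$. We regard even functions as functions on one copy.

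There is no even finitely supported $\ffi\ne0$ with $(1-\Lap)\ffi=\theta\ffi$. Indeed, if $\theta\ne0$, then $\ffi(y_j)=\ffi(v_j)/\theta$ and we are left with a three-term recursion on the ray. If $\theta=0$, the equations at the $y_j$ and on the end of the ray give $\ffi(v_j)=0$ for $j>2n$. Those at $v_{2n},v_{2n-2},\ldots,v_2$ and at $v_1,v_3,\ldots,v_{2n-1}$ then give $\ffi(v_j)=0$ for all $j$, and finally $\ffi(y_j)=0$. Hence every even function is orthogonal to $\ee$.

Let $B$ be the compression of $1-\Lap$ to the even functions in $\C^S$. It is self-adjoint for $\langle\cdot,\cdot\rangle$. Define $\psi(v_{2k+1})=(-1/2)^k$ for $0\le k<n$, and $\psi=0$ elsewhere. Then $B\psi$ is supported at $v_{2n}$, where its modulus is $2^{-n}$. Thus $B$ has an eigenvalue $\theta$ with $|\theta|\le C2^{-n}$. Let $u_0$ be a corresponding eigenvector with $\max|u_0|=1$, so that $\dist(u_0,\ee)\geq1$.

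For $2n<j\le3n$, eliminating $u_0(y_j)$ between the equations at $y_j$ and at $v_j$ gives
$$
(3\theta^2-1)u_0(v_j)=\theta\bigl(u_0(v_{j-1})+u_0(v_{j+1})\bigr).
$$
As $u_0(v_{3n+1})=0$ and $|\theta|\le1/4$, a downward induction shows that $|u_0(v_j)|\le4|\theta||u_0(v_{j-1})|$. Hence $|u_0(v_{3n})|\le C^n2^{-n^2}$. The function $(1-\Lap-\theta)u_0$ is supported at $v_{3n+1}$, where it equals $u_0(v_{3n})/2$. Duhamel's formula then gives
\[
\|u(T)-e^{-i(1-\theta)T}u_0\|\le C^n2^{-n^2}.\qedhere
\]
\end{proof}

We end by showing that Theorem \ref{thA} does not follow from locality and self-adjointness alone. Given symmetric positive edge weights $\omega_{xy}$, let
$$
\Lap_\omega u(x)=u(x)-\frac{\sum_{y\sim x}\omega_{xy}u(y)}{\sum_{y\sim x}\omega_{xy}}.
$$

\begin{proposition}\label{prop:weights}
Let $T\neq0$. There is an $8$-regular graph of linear growth, with weights in $[1/2,3/2]$, such that $\Lap_\omega$ has no eigenfunction in $\ell^2$, while $i\partial_tu=\Lap_\omega u$ has a non-zero solution that is supported on four vertices at times $0$ and $T$.
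\end{proposition}

\begin{proof}
Let $\beta=T/16$. In $L^2(-1,1)$, the functions
$$
\cos\beta\lambda,\ \sin\beta\lambda,\ \lambda\cos\beta\lambda,\ \lambda\sin\beta\lambda,\ \lambda^2\cos\beta\lambda,\ \ldots
$$
are linearly independent and span a dense subspace. The Gram--Schmidt process turns them into a real orthonormal basis $(e_j)_{j\ge0}$. Let $(J_{jk})_{j,k\ge0}$ be the matrix of multiplication by $\lambda$ in this basis. It is symmetric, its entries lie in $[-1,1]$, and $J_{jk}=0$ for $|j-k|>2$. Moreover $J_{jj}=0$, since $e_j(-\lambda)=\pm e_j(\lambda)$. We extend $J$ to $\Z\times\Z$ by setting $J_{jk}=1$ when $j,k<0$ and $|j-k|=1$, the other new entries being $0$. The operator $J$ has no eigenvalue.

On $\Z\times\{\pm1\}$, join $(j,\sigma)$ to $(k,\sigma')$ when $1\le|j-k|\le2$, with weight $1+\sigma\sigma'J_{jk}/2$. The total weight at each vertex is $8$. On even functions, $\Lap_\omega$ is a convolution operator whose symbol is a non-constant trigonometric polynomial. On odd functions, it acts as $1-J/8$. So $\Lap_\omega$ has no eigenvalue.

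Consider the odd solution whose initial datum corresponds to $e^{-i\beta\lambda}$. At time $T$, it corresponds to $e^{-iT}e^{i\beta\lambda}$. Both functions belong to the span of $e_0$ and $e_1$.
\end{proof}

\end{document}
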